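\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fb}{\mathfrak b}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\WF}{WF}

\begin{document}

\title[Wavefront sets and descents by counting nilpotent matrices]{Wavefront sets and descents for finite symplectic groups by counting nilpotent matrices}
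\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peng and Wang showed, for three classes of irreducible representations of a finite symplectic group, that successive Fourier--Jacobi descents determine the Kawanaka wavefront set. We give a short proof, valid for all irreducible representations and all odd $q$. A character is expanded on the unipotent set in Fourier transforms of nilpotent orbits, and a descent then becomes the compression of a nilpotent matrix to a subspace. We also reprove their multiplicity one theorem, by comparison with a single permutation character. Neither proof uses the finite Gan--Gross--Prasad formulas, the theta correspondence or exchange of roots.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\Fq$ of odd characteristic $p$ and a symplectic space $V$ of dimension $2n$ over it. Put $G=\Sp(V)$ and $\fg=\mathfrak{sp}(V)$. Representations are complex and are identified with their characters.

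Kawanaka \cite{K} attached to each nilpotent $x\in\fg$ a \emph{generalized Gelfand--Graev representation} $\Gamma_x$, which depends only on the rational orbit $Gx$. Write $m_x(\pi)=\la\pi,\Gamma_x\ra_G$, and let $\lambda(x)$ be the Jordan type of $x$, which labels its geometric orbit. The \emph{wavefront set} of $\pi\in\Irr(G)$ is the geometric orbit of largest dimension containing an $x$ with $m_x(\pi)\ne0$. We denote its partition by $\WF(\pi)$. By Lusztig \cite[Theorem 11.2]{L4}, Achar--Aubert \cite[Th\'eor\`eme 9.1]{AA} and, for all odd $q$, Taylor \cite{T}, it is well defined and
\begin{equation}\label{closure}
m_x(\pi)\neq0\quad\Longrightarrow\quad \WF(\pi)\text{ dominates }\lambda(x).
\end{equation}

The idea of finding such an orbit one row at a time is due to Ginzburg, Rallis and Soudry \cite{GRS}, for automorphic forms. Jiang--Zhang \cite{JZ} and Jiang--Liu--Zhang \cite{JLZ} formulated conjectures of this kind over local fields. Peng and Wang proved finite analogues for symplectic groups \cite{PW} and for unitary groups \cite{PW2}. In \cite{PW} every descent is computed in Lusztig parameters from the solution of the finite Gan--Gross--Prasad problem (see \cite{W1}), and the descents are then composed by exchanging roots. Wang \cite{W2} has since treated all irreducible representations of symplectic and orthogonal groups in large characteristic. He uses the same explicit formulas, together with a new composition law which relates a pair of rows of length $2k+1$ to descents of sizes $2k$ and $2k+2$. The purpose of this paper is to prove the main theorems of \cite{PW} without identifying any descent as a representation.

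\subsection{Main results}

Let $\pi$ lie in the Lusztig series $\mathcal E(G,s)$, where $s\in\SO_{2n+1}(\Fq)$ is semisimple. We disregard the one eigenvalue $1$ that every such $s$ has. The cases considered in \cite{PW} are:
\begin{itemize}
\item[(A)] neither $1$ nor $-1$ is an eigenvalue of $s$;
\item[(B)] all eigenvalues of $s$ are $1$, or all are $-1$;
\item[(C)] $\pi$ is cuspidal.
\end{itemize}
The first occurrence indices $\ell_{0,a}(\pi)$ and the largest descent sequence index $\hat\ell(\pi)$ are recalled in Section \ref{descents}. The parameter $a\in\Fq^\times$ records the choice of additive character. The sequence $\hat\ell(\pi)$ consists of even integers but need not decrease. Replacing each pair of consecutive terms $(2k,2k+2)$ in it by $(2k+1,2k+1)$ gives the sequence $\widetilde\ell(\pi)$.

\begin{theorem}\label{main1}
Let $\pi\in\Irr(G)$ and $\ell_0=\max_a\ell_{0,a}(\pi)$.
\begin{enumerate}
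\item[(i)] Suppose that $\pi$ is in Case (A) and that the centralizer of $s$ is a product of general linear groups. Then $\WF(\pi)=\hat\ell(\pi)$. All its parts are even, and the first is $2\ell_{0,a}(\pi)$ for every $a$.
\item[(ii)] For every $\pi$, and in particular in Case (B), $\WF(\pi)=\widetilde\ell(\pi)$. Its first part is $2\ell_0$ or $2\ell_0+1$.
\item[(iii)] In Case (C), $\WF(\pi)=\hat\ell(\pi)$. All its parts are even, and the first is $2\ell_0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
Let $\pi\in\Irr(G)$, and let $x\in\fg$ be any nilpotent element of type $\WF(\pi)$.
\begin{enumerate}
\item[(i)] In Case (A), $m_x(\pi)=1$.
\item[(ii)] In Case (B), if $\pi$ has an irreducible largest descent sequence, then $m_x(\pi)\le1$.
\item[(iii)] In Case (C), $m_x(\pi)\le1$.
\end{enumerate}
In each of these situations $\WF(\pi)=\hat\ell(\pi)$.
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{PW}. To prove the first, we write $\pi$ on the unipotent set as a combination of Fourier transforms of nilpotent orbits. The leading coefficients are multiplicities, so they are nonnegative. A descent acts on the expansion by compressing nilpotent matrices to a subspace, and the leading terms cannot cancel. It remains to compute one Jordan form, which is done in Lemma \ref{jordan}.

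\begin{example}
If $\WF(\pi)=(3,3,2)$, the leading Jordan types along a largest descent sequence are $(3,3,2)$, $(4,2)$, $(2)$, $\emptyset$. The successive drops in size give $\hat\ell(\pi)=(2,4,2)$.
\end{example}

In the proof of Theorem \ref{main1}, property \eqref{closure} serves only to identify $\WF(\pi)$ with the lexicographically largest type on which $m_x(\pi)$ is nonzero. Theorem \ref{main2} also needs four standard results of Lusztig, stated in Section \ref{facts}.

Several ideas are borrowed. Proposition \ref{expansion} is a finite counterpart of the theorem of M\oe glin and Waldspurger \cite{MW} on the local character expansion, and Proposition \ref{cuspidal} adapts their use of degenerate Whittaker models. The study of $\Gamma_x$ by Fourier transform comes from \cite{K,L4}; see also \cite{BM}. Lemma \ref{weil} is an instance of Kirillov's character formula. The passage from an odd pair to two even descents, and the factor $2$ that comes with it, appear in \cite{W2} with a different proof. The characters $\Xi$ of Section \ref{DL} are those attached by Lusztig to virtual cells \cite{L1,L2}, and multiplicities in $\Gamma_x$ were studied through Weyl groups in \cite{GH,DLM}. We do not recover the explicit lists of rational orbits given in \cite{PW,W2}.

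Section \ref{prelim} fixes notation, Section \ref{orbits} sets up the expansion, and Section \ref{index} computes $\hat\ell(\pi)$. Section \ref{DL} is needed only for Theorem \ref{main2}. Both theorems are deduced in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{Partitions}
The symbol $\le$ between sequences always means the \emph{lexicographic} order. On partitions it refines dominance. We write $\mu^t$ for the transpose of $\mu$, and $2\mu=(2\mu_1,2\mu_2,\dots)$.

Let $\lambda$ be a symplectic partition, that is, one whose odd parts have even multiplicity. Group the odd parts in equal pairs, replace each pair $(2k+1,2k+1)$ by $(2k,2k+2)$, and call the result $\hat\lambda$. These pairs are the only ascents of $\hat\lambda$, so averaging the ascents recovers $\lambda$. For $\lambda\ne\emptyset$ put
\[
\ell_\lambda=\lfloor\lambda_1/2\rfloor,\qquad
\partial\lambda=\begin{cases}(\lambda_2,\lambda_3,\dots)&\text{if $\lambda_1$ is even},\\
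(\lambda_1+1,\lambda_3,\lambda_4,\dots)&\text{if $\lambda_1$ is odd}.\end{cases}
\]
Then
\begin{equation}\label{rec}
\hat\lambda=(2\ell_\lambda,\widehat{\partial\lambda}).
\end{equation}

\begin{lemma}\label{mono}
Let $\nu<\lambda$ be symplectic partitions of $2n$. Then $\hat\nu<\hat\lambda$. If $\ell_\nu=\ell_\lambda$, then $\partial\nu<\partial\lambda$.
\end{lemma}

\begin{proof}
The second claim is clear if $\nu_1=\lambda_1$. Otherwise $\lambda_1=\nu_1+1$ is odd, and $(\partial\nu)_1\le\nu_1<(\partial\lambda)_1$. The first claim follows from the second and \eqref{rec}, by induction on the number of parts of $\lambda$.
\end{proof}

\subsection{The Cayley transform}\label{cayley}
The map $c(y)=(1+y/2)(1-y/2)^{-1}$ is an equivariant bijection from the nilpotent elements of $\fg$ to the unipotent elements of $G$. Fix a nontrivial character $\psi$ of $\Fq$. For $z\in\fg$ define a function on the unipotent set by
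\[
\psi_z(c(y))=\psi(\tr zy).
\]
Let $A\subset\mathrm{End}(V)$ be a nilpotent associative subalgebra, stable under the adjoint $g\mapsto g^*$, and let $\fn=A\cap\fg$. Then $c(\fn)=G\cap(1+A)$ is a group. If $f\in\fg$ and $\tr(fA^2)=0$, then $\psi_f(g)=\psi(\tr f(g-1))$ is a character of this group. Summing over $\fn$ gives
\begin{equation}\label{orth}
\la\psi_z,\psi_f\ra_{c(\fn)}=\begin{cases}1&\text{if }z\in f+\fn^\perp,\\0&\text{otherwise},\end{cases}
\end{equation}
where $\fn^\perp$ is taken for the trace form, which is nondegenerate on $\fg$.

\subsection{Generalized Gelfand--Graev representations}\label{gggr}
A nilpotent $f\in\fg$ is an orthogonal sum of blocks of two kinds.
\begin{itemize}
\item An \emph{even block} $(2\ell,a)$, with $a\in\Fq^\times$, is a Jordan block of size $2\ell$ with a generator $v$ such that $\la v,f^jv\ra=a\delta_{j,2\ell-1}$.
\item An \emph{odd pair} consists of two isotropic Jordan blocks of size $2\ell+1$, with generators $e,e'$ such that $\la e,f^je'\ra=\delta_{j,2\ell}$.
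\end{itemize}
If $v$ is the generator of a Jordan block of size $k$, give $f^jv$ the degree $k-1-2j$. This grades $V$, $\mathrm{End}(V)$ and $\fg$. We have $f\in\fg_{-2}$, and $V_i\perp V_j$ unless $i+j=0$. For $i\geq1$ put $G_{\ge i}=c(\fg_{\ge i})$. The representation $\Gamma_f$ satisfies $\Ind_{G_{\ge2}}^G\psi_f=q^{\dim\fg_1/2}\,\Gamma_f$. (Using $\log$ in place of $c^{-1}$, for large $p$, gives the same character of $G_{\geq2}$.) Thus
\[
m_f(\chi)=q^{-\dim\fg_1/2}\la\chi,\psi_f\ra_{G_{\ge2}},
\]
and this makes sense for any class function $\chi$ on the unipotent set. The number $d(f)=\dim\fg_{\ge1}-\frac12\dim\fg_1$ is half the dimension of the geometric orbit of $f$.

\subsection{Descents}\label{descents}
Let $1\le\ell\le n$ and $a\in\Fq^\times$. Let $f$ be the sum of an even block $(2\ell,a)$, with generator $v$, and the zero map on its orthogonal complement $V'=V_0$. Put
\[
G'=\Sp(V'),\qquad \fg'=\mathfrak{sp}(V'),\qquad N=G_{\ge1}.
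\]
Here $\fg_1\cong V'$. The group $G'\ltimes N$ has a Weil representation $\omega$ of dimension $q^{n-\ell}$, on which $G_{\ge2}$ acts by $\psi_f$ \cite{Ger}. The \emph{Fourier--Jacobi quotient} of a representation $\pi$ of $G$ is the $G'$-module
\[
\CQ_{\ell,a}(\pi)=\Hom_N(\omega,\pi).
\]
For $\ell=0$ put $\CQ_{0,a}(\pi)=\pi\otimes\overline{\omega_a}$. Here $\omega_a$ is the Weil representation of $G$ given by the case $\ell=1$, for a space whose summand $V'$ is $V$. Varying $a$ has the same effect as varying $\psi$.

The \emph{first occurrence index} $\ell_{0,a}(\pi)$ is the largest $\ell$ with $\CQ_{\ell,a}(\pi)\ne0$. A \emph{descent sequence} of $\pi\in\Irr(G)$ is a chain $\pi=\pi_1,\pi_2,\dots$ which stops on reaching the trivial group, where $\pi_{i+1}$ is an irreducible constituent of $\CQ_{\ell_i,a_i}(\pi_i)$ and $\ell_i=\ell_{0,a_i}(\pi_i)$. Its \emph{index} is $(2\ell_1,2\ell_2,\dots)$. It is \emph{irreducible} if every $\CQ_{\ell_i,a_i}(\pi_i)$ is irreducible. The largest index is denoted by $\hat\ell(\pi)$.

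\section{Nilpotent orbits and the expansion of characters}\label{orbits}

\subsection{The expansion}\label{exp}
For nilpotent $x\in\fg$ put
\[
\phi_x=q^{-d(x)}\sum_{z\in Gx}\psi_z .
\]

\begin{lemma}\label{slice}
Let $f$ be nilpotent, with a grading as in Section \ref{gggr}. Every nilpotent $z\in f+\fg_{\ge-1}$ has $\lambda(z)\ge\lambda(f)$. Equality holds exactly for the elements $gfg^{-1}$ with $g\in G_{\ge1}$, and these are pairwise distinct.
\end{lemma}

\begin{proof}
The lowest homogeneous component of a vector in $\ker z^j$ lies in $\ker f^j$. So $\dim\ker z^j\le\dim\ker f^j$ for all $j$, and $\lambda(z)$ dominates $\lambda(f)$.

Suppose that the types agree. Then the generator $v$ of each Jordan block of $f$, of size $k$ say, is the lowest component of some $\tilde v\in\ker z^k$. Define $g$ by $g(f^jv)=z^j\tilde v$. Then $gf=zg$, and $g-1$ has degree $\ge1$.

An endomorphism of degree $\ge1$ which commutes with $f$ is zero, because it sends each such $v$ into $\ker f^k\cap V_{\ge k}=0$. Applied to $g^*g-1$, this gives $g\in G_{\ge1}$. It also shows that $f$ has trivial stabilizer in $G_{\ge1}$. Finally, every $G_{\geq 1}$-conjugate of $f$ lies in $f+\fg_{\ge-1}$.
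\end{proof}

For a nonzero representation $\pi$, define its \emph{leading type} $\lambda(\pi)$ to be the largest $\lambda(x)$ with $m_x(\pi)\ne0$. The leading type of a direct sum is the largest of those of its summands.

\begin{proposition}\label{expansion}
On the unipotent set, a nonzero representation $\pi$ has a unique expansion $\pi=\sum_xc_x\phi_x$ over the rational nilpotent orbits. We have $c_x=0$ if $\lambda(x)>\lambda(\pi)$, and $c_x=m_x(\pi)\ge0$ if $\lambda(x)=\lambda(\pi)$.
\end{proposition}

\begin{proof}
By \eqref{orth}, $m_f(\phi_x)=q^{-d(x)-\dim\fg_1/2}\,|Gx\cap(f+\fg_{\ge-1})|$. By Lemma \ref{slice}, this equals $1$ if $Gx=Gf$, and otherwise vanishes unless $\lambda(x)>\lambda(f)$. So the matrix $(m_f(\phi_x))$ is unitriangular. There are as many functions $\phi_x$ as unipotent classes, so they form a basis. The claims about $c_x$ follow from unitriangularity.
\end{proof}

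Sections \ref{cayley}, \ref{gggr} and \ref{exp} apply equally to $\GL_n(\Fq)$, with all mention of the symplectic form omitted.

\subsection{Cuspidal and induced representations}

\begin{proposition}\label{cuspidal}
If $\pi$ is cuspidal, then all parts of $\lambda(\pi)$ are even.
\end{proposition}

\begin{proof}
Choose $f$ of type $\lambda(\pi)$ with $m_f(\pi)>0$, and suppose that it has an odd pair. Let $P=LU$ be the stabilizer of one of the two isotropic Jordan blocks, with $L$ the stabilizer of both. Then $\fl$ is graded and contains $f$. Put $\fn=\fl_{\ge2}+\fu$. The character $\psi_f$ of $c(\fn)$ is trivial on $U$, and \eqref{orth} gives
\[
\la\pi,\psi_f\ra_{c(\fn)}=\sum_xc_x\,q^{-d(x)}\,|Gx\cap(f+\fl_{\ge-1}+\fu)|.
\]
The rank of a block triangular matrix is at least that of its block diagonal part. Applying this to powers, and then using Lemma \ref{slice}, we see that every nilpotent element of $f+\fl_{\ge-1}+\fu$ has type $\ge\lambda(\pi)$. So only leading terms contribute. They are nonnegative, and the term $x=f$ is positive. Hence $\pi^U\ne0$, a contradiction.
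\end{proof}

\begin{proposition}\label{induced}
Let $\mu$ be a partition of $n$.
\begin{enumerate}
\item[(a)] Let $\tau$ be a representation of $\GL_n(\Fq)$ with leading type $\mu$ and leading coefficient $c_\mu$. The representation $\pi$ of $G$ induced from $\tau$ through the Siegel parabolic has leading type $2\mu$, and $m_x(\pi)=c_\mu$ for every $x$ of type $2\mu$.
\item[(b)] Let $P_\mu\subset G$ be a parabolic subgroup with Levi factor $\prod_i\GL_{\mu^t_i}(\Fq)$. Then $\Ind_{P_\mu}^G1$ has leading type $2\mu$, and $m_x(\Ind_{P_\mu}^G1)=1$ for every $x$ of type $2\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P=LU$ be parabolic and $y\in\fl$ nilpotent. Since $\fu^\perp=\fl+\fu$, the formula for an induced character reads
\begin{equation}\label{ind}
\Ind_P^G\phi_y=q^{-d(y)-\dim\fu}\sum_{g\in G/P}\ \sum_{z\in Ly+\fu}\psi_{gzg^{-1}} .
\end{equation}

(a) Take the Siegel parabolic and $y$ of type $\nu$. The trace form on $\fl$ is twice that of $\mathfrak{gl}_n$, which is harmless since $2y$ is conjugate to $y$. The coefficient of $\phi_x$ in \eqref{ind} is $q^{d(x)-d(y)-\dim\fu}$ times the number of $x$-stable Lagrangians $Y$ on which $x$ has type $\nu$. For such $Y$, the type of $x$ on $V/Y\cong Y^*$ is also $\nu$.

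The Hall number counting all $x$-stable subspaces of type $\nu$ and cotype $\nu$ is zero unless $2\nu$ dominates $\lambda(x)$, and it is $1$ if $\lambda(x)=2\nu$ \cite[II (4.3)]{Mac}. In the latter case the unique subspace $Y$ is Lagrangian, because $Y^\perp$ has the same type and cotype. In that case also
\[
d(x)=\tfrac12\Bigl(2n^2+n-\sum_i(\nu_i^t)^2\Bigr)=d(y)+\dim\fu ,
\]
so the coefficient is $1$. Now induce the expansion of $\tau$ term by term.

(b) Apply \eqref{ind} in $\GL_n(\Fq)$, with $y=0$ and block sizes $\mu_i^t$. The coefficient of $\phi_x$ is $q^{d(x)-\dim\fu}$ times the number of flags of this shape on whose successive quotients $x$ vanishes. That number is zero unless $\mu$ dominates $\lambda(x)$, and it is $1$ if $\lambda(x)=\mu$ \cite[II, proof of (2.3)]{Mac}. In the latter case $d(x)=\dim\fu$. So (a) applies with $c_\mu=1$.
\end{proof}

\section{Calculation of the descent sequence index}\label{index}

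In the first two subsections $\ell\ge1$, and $f,v,V',N,\omega$ are as in Section \ref{descents}. For $z\in\fg$ let $z'\in\fg'$ be its \emph{compression} to $V'$, that is, $z|_{V'}$ followed by the orthogonal projection to $V'$.

\subsection{Descent of an orbit}

\begin{lemma}\label{weil}
For nilpotent $y\in\fg'$, we have $\displaystyle\omega=\frac{q^{n-\ell}}{|N|}\sum_{g\in N}\psi_{gfg^{-1}}$ on the coset $c(y)N=c(y+\fg_{\ge1})$.
\end{lemma}

\begin{proof}
Choose a $y$-stable Lagrangian $Y\subset V'$. Let $A$ be spanned by the positive powers of $y$, the maps $V_{-1}\to Y$ and $V'/Y\to V_1$, and all endomorphisms of degree $\ge2$. This is a graded nilpotent algebra, stable under adjoints, and $A^2$ has no component of degree $2$. So $\psi_f$ is a character of $B=c(\fb)$, where $\fb=A\cap\fg$. The Schr\"odinger model attached to $Y$ says that $\omega|_{BN}=\Ind_B^{BN}\psi_f$.

For $g\in B\cap N$, consider the linear form $\xi\mapsto\tr(gfg^{-1}\xi)$ on $\fb+\fg_{\ge1}$. All these forms agree on $\fb$, since $g^{-1}\xi g-\xi\in A^2$ for $\xi\in\fb$. At least $q^{n-\ell}$ of them are distinct, because the degree $-1$ component $[\eta,f]$ of $c(\eta)fc(\eta)^{-1}$ determines $\eta\in\fb\cap\fg_1$. As $\fb$ has codimension $n-\ell$, they are all the extensions of their common restriction, and each occurs equally often. Hence the average of $\psi_{gfg^{-1}}$ over $B\cap N$ equals $\psi_f$ on $B$ and vanishes on the rest of $BN$. Summing its conjugates over $N/(B\cap N)$ gives the induced character.
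\end{proof}

The value of $\CQ_{\ell,a}(\pi)$ at $c(y)$ is the average of $\pi\overline\omega$ over $c(y)N$. We use this to extend $\CQ_{\ell,a}$ linearly to class functions on the unipotent set.

\begin{proposition}\label{formula}
For nilpotent $x$ put $\Sigma(x)=Gx\cap(f+\fg_{\ge0})$. Then
\begin{equation}\label{FJ}
\CQ_{\ell,a}(\phi_x)=q^{n-\ell-d(x)}\sum_{z\in\Sigma(x)}\psi_{z'} .
\end{equation}
Moreover, with $z_w=-a^{-1}\la\,\cdot\,,w\ra w$ for $w\in V$,
\begin{equation}\label{FJ0}
\CQ_{0,a}(\phi_0)=q^{-n}\sum_{w\in V}\psi_{z_w}.
\end{equation}
\end{proposition}

\begin{proof}
Both $\phi_x$ and $c(y)N$ are invariant under conjugation by $N$. So Lemma \ref{weil} lets us replace $\omega$ by $q^{n-\ell}\psi_f$ in the average. The average of $\psi_{z-f}$ over $c(y+\fg_{\ge1})$ is zero unless $z-f\in\fg_{\ge0}$, and then it is $\psi(\tr z'y)$. This gives \eqref{FJ}.

When $\ell=1$ we have $f=a^{-1}\la\,\cdot\,,fv\ra fv$, and the $V'$-component of $gfv$ is equidistributed as $g$ runs over $N$. So the complex conjugate of Lemma \ref{weil}, evaluated at $c(y)$, is \eqref{FJ0} for the space $V'$.
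\end{proof}

\subsection{The Jordan type of a compression}

\begin{lemma}\label{jordan}
Let $x$ be nilpotent of type $\lambda$. If $\ell_\lambda<\ell$, then $\Sigma(x)$ is empty. If $\ell_\lambda=\ell$, the following hold.
\begin{enumerate}
\item[(a)] For every $z\in\Sigma(x)$, the compression $z'$ is nilpotent and $\lambda(z')\le\partial\lambda$.
\item[(b)] Equality holds for some $z$ if $\lambda_1$ is odd, or if $x$ has an even block $(2\ell,a)$.
\item[(c)] If $\lambda_1$ is odd, each element of $\fg'$ of type $\partial\lambda$ equals $z'$ for an even number of $z\in\Sigma(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{slice}. Assume that $\ell_\lambda=\ell$, so that $x^{2\ell+1}=0$.

(a) Let $z\in\Sigma(x)$. For $j<2\ell$ the lowest component of $z^jv$ is $f^jv$. Also $\la v,z^{2\ell}v\ra=\pm\la z^\ell v,z^\ell v\ra=0$. Hence
\begin{equation}\label{gram}
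\la v,z^jv\ra=a\delta_{j,2\ell-1}\qquad(j\ge0).
\end{equation}
So the span $S$ of $v,zv,\dots,z^{2\ell-1}v$ is nondegenerate, and $w=z^{2\ell}v$ lies in $S^\perp\cap\ker z$.

The vectors $v,\dots,z^{\ell-1}v$ span $V_{\ge1}$. Therefore $S^\perp\subset V'\oplus V_{\ge1}$, and $S^\perp$ projects isometrically onto $V'$. This projection also preserves the form $\la z\,\cdot\,,\cdot\,\ra$, because $zV_{\ge1}\subset S$ and $zV'\subset V_{\ge0}$. We may thus regard $z'$ as the compression of $z$ to $S^\perp$. Pairing with the basis of $S$ and using \eqref{gram}, we find
\begin{equation}\label{rankone}
z'u=zu+a^{-1}\la u,w\ra v\qquad(u\in S^\perp).
\end{equation}
In particular $z'w=0$. So the image of $z'$ lies in $S^\perp\cap w^\perp$, where $z'$ agrees with $z$. It follows that
\begin{equation}\label{power}
(z')^{2\ell+1}u=z^{2\ell}z'u=a^{-1}\la u,w\ra w,\qquad (z')^{2\ell+2}=0.
\end{equation}

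Suppose that $w=0$, as is always the case when $\lambda_1=2\ell$. Then $S$ is $z$-stable, and $\lambda(z')$ is $\lambda$ with one part $2\ell$ removed. This equals $\partial\lambda$ if $\lambda_1$ is even, and is smaller than $\partial\lambda$ if $\lambda_1$ is odd.

Suppose that $w\ne0$, and choose $u\in S^\perp$ with $\la u,w\ra\ne0$. By \eqref{power}, $\la u,(z')^{2\ell+1}u\ra\ne0$. So $u$ generates under $z'$ a nondegenerate Jordan block $S'$ of size $2\ell+2$, which contains $w$. By \eqref{rankone}, $S\oplus S'$ is $z$-stable. It is a symplectic space of dimension $4\ell+2$ on which the largest Jordan block of $z$ has size $2\ell+1$. Odd parts come in pairs, so $z$ has type $(2\ell+1,2\ell+1)$ there. On the orthogonal complement of $S\oplus S'$ we have $z=z'$. Hence $\lambda(z')=\partial\lambda$.

(b) If $\lambda_1$ is even, take a conjugate of $x$ of the form $f+x'$ with $x'\in\fg'$. If $\lambda_1$ is odd, let $e,e'$ generate an odd pair of $x$ of size $2\ell+1$, and put $v_1=e+\frac a2xe'$. Then $\la v_1,x^jv_1\ra=a\delta_{j,2\ell-1}$ and $x^{2\ell}v_1\ne0$. By Witt's theorem, some conjugate $z$ of $x$ satisfies $z^jv=f^jv$ for $j<2\ell$, and $w=z^{2\ell}v\ne0$. Now $w\in S^\perp=V'$, and \eqref{rankone}, which used only \eqref{gram}, shows that $zV'\subset V'+\Fq v$. So $z-f\in\fg_{\ge0}$, and $\lambda(z')=\partial\lambda$ by the proof of (a).

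(c) Let $\epsilon\in G$ be $1$ on $V'$ and $-1$ on $V'^\perp$. Conjugation by $\epsilon$ is an involution of $\Sigma(x)$ which does not change $z'$. A fixed point $z$ preserves $V'^\perp$. For such $z$ we get $S=V'^\perp$ and $w\in S\cap S^\perp=0$, so $\lambda(z')\ne\partial\lambda$.
\end{proof}

\subsection{The largest descent sequence}

\begin{proposition}\label{step}
Let $n\ge1$, let $\pi$ be a nonzero representation of $G$, and put $\lambda=\lambda(\pi)$ and $\ell=\ell_\lambda$.
\begin{enumerate}
\item[(a)] $\CQ_{j,a}(\pi)=0$ for $j>\ell$. Every constituent of $\CQ_{\ell,a}(\pi)$ has leading type $\le\partial\lambda$.
\item[(b)] Some constituent of $\CQ_{\ell,a}(\pi)$ has leading type $\partial\lambda$ if $\lambda_1$ is odd, or if some $x$ of type $\lambda$ with $m_x(\pi)>0$ has an even block $(2\ell,a)$. In particular, this happens for at least one $a$.
\item[(c)] Let $x'$ have type $\partial\lambda$. Then $m_{x'}(\CQ_{\ell,a}(\pi))$ is even if $\lambda_1$ is odd, or if $m_x(\pi)$ is even for all $x$ of type $\lambda$.
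\end{enumerate}
\end{proposition}

\begin{proof}
Apply \eqref{FJ} to the expansion of $\pi$. For an index $j>\ell$ all the sets $\Sigma(x)$ that occur are empty. Now take the index $\ell$, and suppose that $\ell\ge1$. By Lemmas \ref{jordan} and \ref{mono}, terms of type $\lambda$ contribute only types $\le\partial\lambda$, and all other terms contribute only types $<\partial\lambda$. This proves (a). For $x'$ of type $\partial\lambda$, Proposition \ref{expansion} then gives
\[
m_{x'}(\CQ_{\ell,a}(\pi))=\sum_{Gx:\ \lambda(x)=\lambda}m_x(\pi)\,q^{n-\ell-d(x)+d(x')}\,\#\{z\in\Sigma(x):z'=x'\}.
\]
All terms are nonnegative and $q$ is odd. So (b) and (c) follow from Lemma \ref{jordan}.

If $\ell=0$, then $\lambda=(1^{2n})$ and $\pi=(\dim\pi)\phi_0$ on the unipotent set. The claims follow from \eqref{FJ0}, since $z_w=z_{-w}$ has type $(2,1^{2n-2})=\partial\lambda$ for $w\ne0$.
\end{proof}

\begin{theorem}\label{general}
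Let $\pi\in\Irr(G)$ have leading type $\lambda$. Then $\hat\ell(\pi)=\hat\lambda$. If $\pi$ has an irreducible largest descent sequence, then all parts of $\lambda$ are even.
\end{theorem}

\begin{proof}
By Proposition \ref{step}(a),(b), there is a descent sequence with leading types $\lambda,\partial\lambda,\partial^2\lambda,\dots$. Its index is $\hat\lambda$, by \eqref{rec}.

We show by induction on its length that any descent sequence has index $\le\hat\lambda$. Proposition \ref{step}(a) gives $\ell_1\le\ell_\lambda$. If equality holds, it also gives $\lambda(\pi_2)\le\partial\lambda$. By induction and Lemma \ref{mono},
\[
(2\ell_2,2\ell_3,\dots)\le\widehat{\lambda(\pi_2)}\le\widehat{\partial\lambda},
\]
as required. The same argument shows that $\lambda(\pi_{i+1})=\partial\lambda(\pi_i)$ along every largest sequence.

Suppose that such a sequence is irreducible and that $\lambda$ has an odd part. Then some $\lambda(\pi_i)$ begins with an odd part. By Proposition \ref{step}(c), the leading coefficients of all later terms are even. But the last term is the trivial representation of the trivial group, whose coefficient is $1$.
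\end{proof}

\section{Deligne--Lusztig characters and multiplicities}\label{DL}

\subsection{Results of Lusztig}\label{facts}
Let $W$ be the Weyl group of type $B_n$. For $E\in\Irr(W)$ put
\[
K_E=\frac1{|W|}\sum_{w\in W}E(w)\sgn(w)R_{T_w}^G(1).
\]
Let $\lambda_E$ be the type of the orbit attached to $E$ by the Springer correspondence, normalized so that the trivial character gives the regular orbit.

\smallskip
\textbf{(F1)} \emph{We have $m_x(K_E)=0$ unless $\lambda_E$ dominates $\lambda(x)$. Index the rational orbits of type $\lambda$ by the component group of the centralizer, an elementary abelian $2$-group. Then the functions $x\mapsto m_x(K_E)$ with $\lambda_E=\lambda$ are, up to sign, distinct characters of that group.}

This is a consequence of Lusztig's formula for $\Gamma_x$ \cite[Theorem 7.3]{L4}; see \cite[\S2.4]{Ge} or \cite[Scholium 2.3, Corollary 2.10]{DLM}, applied to the Alvis--Curtis dual of $K_E$. By \cite{T} these results hold for all odd $q$ in $\mathrm{GSp}_{2n}$, whose centre is connected. They pass to $G$ by Frobenius reciprocity, since $K_E$ is the restriction of its analogue for $\mathrm{GSp}_{2n}(\Fq)$ and $\Gamma_x$ induces to its analogue.

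\smallskip
Let $H$ be the connected centralizer of $s$, with Weyl group $W_H\subset W$. Its rational maximal tori are the $T_w$ with $w$ in a coset $W_Hw_s$. The group $H(\Fq)$ is a product of general linear and unitary groups over extensions of $\Fq$, and of two special orthogonal groups belonging to the eigenvalues $\pm1$. A $w_s$-stable $E\in\Irr(W_H)$, extended to the coset, defines
\[
R_E=\frac{1}{|W_H|}\sum_{w\in W_Hw_s}E(w)R_{T_w}^H(1).
\]
Let $J$ be the following linear map on the span of the unipotent characters of $H(\Fq)$: apply Alvis--Curtis duality, induce to the full centralizer of $s$, and pass to $\mathcal E(G,s)$ by Lusztig's Jordan decomposition.

\smallskip
\textbf{(F2)} \emph{We have $J(R_{T_w}^H(1))=\sgn(w)R_{T_w}^G(s)$. For each unipotent character $\rho$, one of $\pm J(\rho)$ is a character, and the sign is constant on each family. Every $\pi\in\mathcal E(G,s)$ occurs in some $J(\rho)$. If $\pi$ is cuspidal, so is $\rho$.}

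See \cite[Chapter 8 and 13.23--13.24]{DM} and \cite[Theorem 3.2.22]{GM}. The sign is given by the parity of the semisimple $\Fq$-rank of the cuspidal support of $\rho$. This rank is even in the orthogonal factors, and the families of the other factors are singletons.

\smallskip
\textbf{(F3)} \emph{Let $\pi$ occur in $J(\rho)$, and let $E_\rho\in\Irr(W_H)$ be the special character of the family of $\rho$. Then the truncated induction $j_{W_H}^WE_\rho$ is the Springer character of $\WF(\pi)$ with the trivial local system.}

See \cite[10.5, 10.6, 11.2]{L4}, and \cite[\S14]{T} for all odd $q$.

\smallskip
The last fact concerns one orthogonal factor. The symbols in a family have the same entries $t_1\ge\dots\ge t_r$, where $r$ is odd in type $B$ and even in type $D$. The special symbol $Z$ has rows $(t_1,t_3,\dots)$ and $(t_2,t_4,\dots)$. It corresponds to the bipartition
\begin{equation}\label{nu}
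(\nu_1,\nu_3,\dots;\ \nu_2,\nu_4,\dots),\qquad \nu_j=t_j-\lfloor(r-j)/2\rfloor .
\end{equation}
Entries which occur only once are called \emph{singles}. For a set $M$ of singles, $Z_M$ is obtained by moving the members of $M$ to the other row. When $Z_M$ has the same row lengths as $Z$, it labels a character of the Weyl group. In type $D$, two sets label the same character only if they are equal or complementary.

\smallskip
\textbf{(F4)} \emph{If there are no singles, then $\rho=R_{E_\rho}$, where $E_\rho$ is one of the two constituents of the restriction of \eqref{nu} to type $D$. Otherwise let the number of singles be $2e+1$ or $2e+2$. Each unipotent character of the family has a symbol $Z_M$. If $Z_{M'}$ labels a character of the Weyl group, then $R_{Z_{M'}}$ lies in the span of the family and, for a suitable choice of extensions in the nonsplit case,}
\[
\la\rho_{Z_M},R_{Z_{M'}}\ra=2^{-e}(-1)^{|M\cap M'|}.
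\]
See \cite[Theorem 5.8]{L1}, \cite[Theorem 3.15]{L2} and, for all $q$, \cite[Theorem 4.23]{L3}.

\subsection{A multiplicity bound}
For a partition $\mu$ of $n$, put $W_\mu=\prod_iS_{\mu^t_i}\subset S_n\subset W$. Let $E_\mu\in\Irr(W)$ have bipartition $(\mu_1,\mu_3,\dots;\mu_2,\mu_4,\dots)$. Then $E_\mu=j_{W_\mu}^W\sgn$, and $E_\mu$ is the Springer character of the orbit $2\mu$ with the trivial local system \cite[\S\S11.4, 13.3]{C}.

\begin{lemma}\label{unique}
The only $E\in\Irr(W)$ which contains the sign character of $W_\mu$ and has $\lambda_E\ge2\mu$ is $E_\mu$. It contains that character once, and $m_x(K_{E_\mu})=1$ for every $x$ of type $2\mu$.
\end{lemma}

\begin{proof}
We have $\Ind_{P_\mu}^G1=\sum_Ek_EK_E$, where $k_E=\la E,\sgn\ra_{W_\mu}$. Let $\lambda$ be the largest $\lambda_E$ with $k_E\ne0$. By (F1), $m_x(\Ind_{P_\mu}^G1)$ vanishes on larger types, and its mean square over the rational orbits of type $\lambda$ is $\sum_{\lambda_E=\lambda}k_E^2$. Proposition \ref{induced}(b) now shows that $\lambda=2\mu$ and that this sum is $1$. Its single nonzero term is that of $E_\mu$, and so $m_x(K_{E_\mu})=m_x(\Ind_{P_\mu}^G1)=1$ for $x$ of type $2\mu$.
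\end{proof}

Call a unipotent character $\rho$ of $H(\Fq)$ \emph{balanced} if, in each orthogonal factor, the sequence $\nu=(\nu_1,\nu_2,\nu_3,\dots)$ of \eqref{nu} is a partition.

\begin{proposition}\label{bound}
Let $\rho$ be balanced and let $\pi$ occur in $J(\rho)$. Then all parts of $\WF(\pi)$ are even, and $m_x(\pi)\le1$ for every $x$ of type $\WF(\pi)$. In Case (A) equality holds.
\end{proposition}

\begin{proof}
\emph{Step 1.} We construct a subgroup $W'\subset W_H$, conjugate in $W$ to some $W_\mu$, and a set $\mathcal C\subset\Irr(W_H)$, with these properties:
\begin{itemize}
\item $E_\rho=j_{W'}^{W_H}\sgn$, and $E_\rho\in\mathcal C$;
\item every $E\in\mathcal C$ contains the sign character of $W'$;
\item for suitable signs, $\Xi=\sum_{E\in\mathcal C}\pm R_E$ is a character containing $\rho$.
\end{itemize}
It is enough to treat each factor of $H$ and take products. For a general linear or unitary factor take $\mathcal C=\{E_\rho\}$ and $\Xi=\rho$. This works because every irreducible character of a symmetric group is the truncated induction of the sign character of a Young subgroup. For an orthogonal factor without singles make the same choice, with $W'$ equal to $W_\nu$ or to its conjugate by a sign change.

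For any other orthogonal factor take $W'=W_\nu$, so that $j_{W'}\sgn$ is the special character \eqref{nu}. Pair $t_j$ with $t_{j+1}$ whenever $r-j$ is odd. The two members of a pair have the same shift in \eqref{nu}. Since $\nu$ is a partition, $t_j>t_{j+1}$ whenever $r-j$ is even. So the singles are the members of the pairs with $\nu_j>\nu_{j+1}$, together with $t_1$ in type $B$. Choose $e$ of these pairs: all of them in type $B$, and all but one in type $D$. Their unions form a group $\mathcal M$ of order $2^e$ under symmetric difference. Let $\mathcal C$ consist of the $2^e$ distinct characters $Z_{M'}$ with $M'\in\mathcal M$.

The bipartition $(\alpha;\beta)$ of $Z_{M'}$ arises from \eqref{nu} by exchanging $\nu_j$ and $\nu_{j+1}$ for each pair in $M'$. So the parts of $\alpha$ and $\beta$ together are those of $\nu$. The restriction of this character to the symmetric group is $\Ind(\chi^\alpha\otimes\chi^\beta)$. It contains $\chi^\nu$, and hence the sign character of $W_\nu$. Finally, if $\rho$ has symbol $Z_M$, put
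\[
\Xi=\sum_{M'\in\mathcal M}(-1)^{|M\cap M'|}R_{Z_{M'}}.
\]
By (F4), the multiplicity in $\Xi$ of any member of the family is the average of a character of $\mathcal M$. It is therefore $0$ or $1$, and it is $1$ for $\rho$.

\emph{Step 2.} Transitivity of truncated induction gives $j_{W_H}^WE_\rho=E_\mu$. So $\WF(\pi)=2\mu$, by (F3). On unipotent elements $R_{T_w}^G(s)=R_{T_w}^G(1)$, and there (F2) gives
\[
J(R_E)=\sum_{E'\in\Irr(W)}\tr\bigl(w_s\mid(E\otimes E')^{W_H}\bigr)\,K_{E'} .
\]
Let $E\in\mathcal C$ and let $x$ have type $2\mu$. Every $E'$ which occurs here contains $E$, and so contains the sign character of $W'$. By (F1) and Lemma \ref{unique}, only $E'=E_\mu$ contributes to $m_x$. Thus
\[
m_x(J(\Xi))=\sum_{E\in\mathcal C}\pm\tr\bigl(w_s\mid(E\otimes E_\mu)^{W_H}\bigr).
\]
Now $E_\mu$ contains $E_\rho$, and it contains the sign character of $W'$ only once. So the space on the right is a line for $E=E_\rho$ and is zero for the other $E\in\mathcal C$. Hence $|m_x(J(\Xi))|=1$.

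By (F2), one of $\pm J(\Xi)$ is a character containing $\pi$, so $m_x(\pi)\le1$. In Case (A) the centralizer of $s$ is connected and $\Xi=\rho$, so this character is $\pi$ itself.
\end{proof}

\section{Proof of the main results}\label{proofs}

\subsection{Wavefront sets}
\begin{proof}[Proof of Theorem \ref{main1}]
By \eqref{closure}, $\WF(\pi)$ is the leading type $\lambda$ of $\pi$. Theorem \ref{general} gives $\hat\ell(\pi)=\hat\lambda$. Therefore $\widetilde\ell(\pi)=\lambda$ and $\ell_0=\lfloor\lambda_1/2\rfloor$, which proves (ii). It also shows that $\WF(\pi)=\hat\ell(\pi)$ whenever all parts of $\lambda$ are even. So (iii) follows from Proposition \ref{cuspidal}.

In (i), no eigenvalue of $s$ is a Galois conjugate of its inverse. Hence the centralizer of $s$ lies in a split Levi subgroup $\GL_n$, and $\pi$ is induced from a representation of $\GL_n(\Fq)$ through the Siegel parabolic \cite[Theorem 13.25]{DM}. By Proposition \ref{induced}(a), all parts of $\lambda$ are even and $m_x(\pi)>0$ for every $x$ of type $\lambda$. For each $a$, one such $x$ has an even block $(\lambda_1,a)$. Proposition \ref{step} then gives $2\ell_{0,a}(\pi)=\lambda_1$.
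\end{proof}

\subsection{Multiplicities}
\begin{proof}[Proof of Theorem \ref{main2}]
Let $\pi$ occur in $J(\rho)$. By Proposition \ref{bound} and the preceding proof, it suffices to show that $\rho$ is balanced.

\emph{Case (A).} The orthogonal factors of $H$ are trivial, so there is nothing to check.

\emph{Case (B).} By Theorem \ref{general}, $\WF(\pi)=2\mu$ for a partition $\mu$ of $n$. By (F3), $E_\rho$ is a constituent of the restriction of $E_\mu$ to $W_H$, which is of type $B_n$ or $D_n$. So the sequence $\nu$ in \eqref{nu} is $\mu$.

\emph{Case (C).} By (F2), $\rho$ is cuspidal. The symbol of a cuspidal unipotent character of a special orthogonal group has entries $t_j=r-j$ \cite[\S\S13.7--13.8]{C}. So $\nu_j=\lceil(r-j)/2\rceil$, which is weakly decreasing.
\end{proof}

\begin{thebibliography}{DLM}

\bibitem[AA]{AA} P. Achar and A.-M. Aubert, \emph{Supports unipotents de faisceaux caract\`eres}, J. Inst. Math. Jussieu 6 (2007), 173--207.

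\bibitem[BM]{BM} D. Barbasch and A. Moy, \emph{Local character expansions}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997), 553--567.

\bibitem[C]{C} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem[DLM]{DLM} F. Digne, G. Lehrer and J. Michel, \emph{On character sheaves and characters of reductive groups at unipotent classes}, Pure Appl. Math. Q. 10 (2014); arXiv:1307.0698.

\bibitem[DM]{DM} F. Digne and J. Michel, \emph{Representations of finite groups of Lie type}, Cambridge Univ. Press, 1991.

\bibitem[Ge]{Ge} M. Geck, \emph{Character sheaves and generalized Gelfand--Graev characters}, Proc. London Math. Soc. 78 (1999), 139--166.

\bibitem[GH]{GH} M. Geck and D. H\'ezard, \emph{On the unipotent support of character sheaves}, Osaka J. Math. 45 (2008), 819--831.

\bibitem[GM]{GM} M. Geck and G. Malle, \emph{The character theory of finite groups of Lie type}, Cambridge Univ. Press, 2020.

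\bibitem[G\'er]{Ger} P. G\'erardin, \emph{Weil representations associated to finite fields}, J. Algebra 46 (1977), 54--101.

\bibitem[GRS]{GRS} D. Ginzburg, S. Rallis and D. Soudry, \emph{On Fourier coefficients of automorphic forms of symplectic groups}, Manuscripta Math. 111 (2003), 1--16.

\bibitem[JLZ]{JLZ} D. Jiang, D. Liu and L. Zhang, \emph{Arithmetic wavefront sets and generic $L$-packets}, arXiv preprint, 2022.

\bibitem[JZ]{JZ} D. Jiang and L. Zhang, \emph{Local root numbers and spectrum of the local descents for orthogonal groups: $p$-adic case}, Algebra Number Theory 12 (2018), 1489--1535.

\bibitem[K]{K} N. Kawanaka, \emph{Generalized Gelfand--Graev representations and Ennola duality}, Adv. Stud. Pure Math. 6 (1985), 175--206.

\bibitem[L1]{L1} G. Lusztig, \emph{Unipotent characters of the symplectic and odd orthogonal groups over a finite field}, Invent. Math. 64 (1981), 263--296.

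\bibitem[L2]{L2} G. Lusztig, \emph{Unipotent characters of the even orthogonal groups over a finite field}, Trans. Amer. Math. Soc. 272 (1982), 733--751.

\bibitem[L3]{L3} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Stud. 107, Princeton Univ. Press, 1984.

\bibitem[L4]{L4} G. Lusztig, \emph{A unipotent support for irreducible representations}, Adv. Math. 94 (1992), 139--179.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem[MW]{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. 196 (1987), 427--452.

\bibitem[PW]{PW} Z. Peng and Z. Wang, \emph{Wavefront sets and descent method for finite symplectic groups}, arXiv:2210.06263.

\bibitem[PW2]{PW2} Z. Peng and Z. Wang, \emph{Wavefront sets and descent method for finite unitary groups}, arXiv:2306.08268.

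\bibitem[T]{T} J. Taylor, \emph{Generalized Gelfand--Graev representations in small characteristics}, Nagoya Math. J. 224 (2016), 93--167; arXiv:1408.1643.

\bibitem[W1]{W1} Z. Wang, \emph{On the Gan--Gross--Prasad problem for finite classical groups}, Adv. Math. 393 (2021); arXiv:2007.06938.

\bibitem[W2]{W2} Z. Wang, \emph{Rational wavefront sets and the descent method for finite classical groups}, arXiv:2606.09230.

\end{thebibliography}

\end{document}
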